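\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\varepsilon}
\newcommand{\al}{\alpha}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\pt}{\partial_t}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\fd}{\frac{d}{2}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\dq}{\delta q}
\newcommand{\du}{\delta u}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{A short proof of the convergence of the order-parameter model to the Navier-Stokes-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F. Charve proved that the order-parameter model of C. Rohde is globally well posed for small data in critical Besov spaces, and that its solutions converge at an explicit rate to those of the local Korteweg system. We give a short proof of these results. The uniform bounds, the convergence and its rate all come from one stability inequality, which compares a solution of the model with a solution of the Korteweg system. The proof needs no interaction kernel, eigenvalue computation, Lagrangian coordinates or hybrid product law, and it does not assume that the Korteweg system has been solved beforehand.
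\end{abstract}

\section{Introduction}

\subsection{Presentation of the systems}

In diffuse interface models of a liquid and its vapour, surface tension appears as a force that depends on the density. In the local Korteweg model this force contains three derivatives. To lower that order, C. Rohde \cite{Rohde} coupled the density $\rho$ and the velocity $u$ to an order parameter $c$:
$$
\begin{cases}
\pt\rho+\div(\rho u)=0,\\
\pt(\rho u)+\div(\rho u\otimes u)-\cA u+\nabla P(\rho)=\kappa\al^2\rho\nabla(c-\rho),\\
\Delta c+\al^2(\rho-c)=0.
\end{cases}
\leqno{(NSOP_\al)}
$$
Here $x\in\R^d$, $d\geq2$, and $\cA=\mu\Delta+(\lambda+\mu)\nabla\div$. A coefficient $\ee^2$ in front of $\Delta c$ can be removed by changing $(\al,\kappa)$ into $(\al/\ee,\kappa\ee^2)$. We fix a smooth pressure law $P$ and a reference density $\bar\rho>0$, and make the usual assumptions
$$
\mu>0,\qquad \nu=\lambda+2\mu>0,\qquad \kappa>0,\qquad p=P'(\bar\rho)>0.
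$$
The capillary force equals $\kappa\rho\nabla\Delta c$. Taking $c=\rho$ in this expression gives the local Korteweg system $(NSK)$, which we regard as the case $\al=\infty$.

Global solutions for small critical data were constructed by R. Danchin \cite{Dinv} without capillarity, and by R. Danchin and B. Desjardins \cite{DD} for $(NSK)$. F. Charve and B. Haspot justified the non-local to local limit for a Gaussian kernel, first by an energy method \cite{CH} and then by a Lagrangian method \cite{CHVP}. The limit $\al\to\infty$ in $(NSOP_\al)$, conjectured by Rohde, was established by Charve \cite{C}. His proof expresses the kernel with Bessel functions and adapts \cite{CHVP}, while existence is obtained from the separate estimates of \cite{CH}. He later treated large data on short time intervals by the energy method \cite{Cloc}. Related limits on finite time intervals are studied in \cite{CRW} for weak solutions and in \cite{KS} for an incompressible model.

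\subsection{Statement of the results}

We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and inner product of $L^2(\R^d)$, $f_j=\ddj f$ for the dyadic blocks, $B^s_r=\dot B^s_{2,r}$ and $B^s=B^s_1$. The appendix recalls these notions.

\begin{defi}
For $\al\in]0,\infty]$, let
$$
[f]_{\al,s}=\sum_{j\in\Z}\big(2^{j(s-1)}+2^{js}\big)\Big(\|f_j\|_{L^\infty L^2}+\min(\al^2,4^j)\|f_j\|_{L^1L^2}\Big).
$$
A triple $(q,c,u)$ belongs to $F^s_\al$ if $q,c\in\cC_b(\R_+,B^{s-1}\cap B^s)$, $u\in\cC_b(\R_+,B^{s-1})$ and
$$
\|(q,c,u)\|_{F^s_\al}=[q]_{\al,s}+[c]_{\al,s}+\|u\|_{\tL^\infty B^{s-1}}+\|u\|_{L^1B^{s+1}}<\infty.
$$
\end{defi}

This is the norm of \cite{C}, up to fixed weights that depend on the viscosities. We prove the two main results of that paper (its Theorems 2 and 3).

\begin{thm}\label{thexist}
There are constants $\eta_0,C>0$, independent of $\al$, with the following property. Suppose that
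$$
\eta=\|\rho_0-\bar\rho\|_{B^{\fd-1}}+\|\rho_0-\bar\rho\|_{B^{\fd}}+\|u_0\|_{B^{\fd-1}}\leq\eta_0,
$$
let $\al\in]0,\infty]$ and put $c_0=(1-\al^{-2}\Delta)^{-1}\rho_0$. Then $(NSOP_\al)$ has exactly one global solution with these data such that $(\rho_\al-\bar\rho,c_\al-\bar\rho,u_\al)\in F^{\fd}_\al$. It satisfies
\begin{gather}
\|(\rho_\al-\bar\rho,c_\al-\bar\rho,u_\al)\|_{F^{\fd}_\al}\leq C\eta,\qquad
\|c_\al-\rho_\al\|_{L^1(B^{\fd-1}\cap B^{\fd})}\leq C\eta\,\al^{-2},\label{bounds}\\
\lim_{\al\to\infty}\|c_\al-\rho_\al\|_{\tL^\infty(B^{\fd-1}\cap B^{\fd})}=0.\label{limc}
\end{gather}
\end{thm}

\begin{thm}\label{thcv}
Under the same assumptions, let $(\rho,u)=(\rho_\infty,u_\infty)$ be the solution of $(NSK)$. Then $\|(\rho_\al-\rho,c_\al-\rho,u_\al-u)\|_{F^{\fd}_\al}\to0$ as $\al\to\infty$, and for every $\al>0$,
$$
\|(\rho_\al-\rho,c_\al-\rho,u_\al-u)\|_{F^{\fd-h}_\al}\leq
\begin{cases}
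C\eta\,\al^{-h}&\mbox{if } d\geq3,\ 0<h\leq1,\\
C(1-h)^{-1}\eta\,\al^{-h}&\mbox{if } d=2,\ 0<h<1.
\end{cases}
$$
\end{thm}

\begin{rem}
Neither $\eta_0$ nor $C$ depends on $h$, and $C$ depends only on $d,\mu,\lambda,\kappa,\bar\rho$ and $p$. Two dependences are not displayed in the statements of \cite{C}. First, $\eta_0$ also involves higher derivatives of $P$ near $\bar\rho$, through a composition estimate that is needed there as well. Second, the constant blows up as $h\to1$ when $d=2$. Section \ref{sharp} shows that the factor $(1-h)^{-1}$ cannot be improved.
\end{rem}

\subsection{Outline of the paper}

The proof rests on Proposition \ref{stab}, which bounds the distance from a solution of $(NSOP_\al)$ to a solution of $(NSK)$. Comparison with the equilibrium gives the uniform bound, and hence global existence for both systems (Section 2). Comparison with the Korteweg solution that has the same data gives the convergence (Section 3). The appendix states the general facts on function spaces that we use. No result on fluid equations is assumed.

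The closest earlier argument is the energy method of \cite{CH,Cloc}, which goes back to \cite{Dinv}. We take from it the cancellation of the capillary term and the use of $\|v\|_{L^\infty}$ to control its interaction with the convection. Our functional is the linearized sum of the energy and of the Bresch-Desjardins entropy \cite{BDL}; without capillarity it is of the type used in \cite[Chapter 10]{BCD}. The uniqueness proof is Danchin's logarithmic argument \cite{Duniq}, concluded in the manner of Yudovich.

Compared with that energy method, the simplifications are the following.
\begin{itemize}
\item The functional is a sum of squares, with no small parameter to adjust. Only the density is convected, and only one convection term is integrated by parts.
\item The nonlinear terms are estimated in ordinary Besov norms that do not involve $\al$, and one list of estimates serves for the uniform bound and for the convergence. These norms are automatically finite on bounded time intervals, so both conclusions follow by absorption.
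\item Only the regularities $\fd$ and $\fd-1$ are used. All the rates follow by cutting a series at the frequency $\al$.
\item The Korteweg system and the Friedrichs approximations are covered by the same inequality.
\end{itemize}
We do not track the viscosities in the linear estimate, as the auxiliary Theorem 4 of \cite{C} does, because the two theorems above do not require it.

\section{Proof of theorem \ref{thexist}}

\subsection{Reformulation of the system}

Dividing $\rho,c,\mu,\lambda$ by $\bar\rho$ and replacing $\kappa,P$ by $\kappa\bar\rho,\,P(\bar\rho\,\cdot)/\bar\rho$, we may assume $\bar\rho=1$. Let $q=\rho-1$, $U=(q,u)$ and
$$
\Phi_\al=(1-\al^{-2}\Delta)^{-1},\qquad L_\al=-\Delta\Phi_\al,\qquad M_\al=p+\kappa L_\al .
$$
The third equation of $(NSOP_\al)$ means $c-1=\Phi_\al q$. As long as $|q|\leq\frac12$, the other two are equivalent to the case $J=\mathrm{Id}$ of
$$
\begin{cases}
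\pt q+\div u=-J\div(qu),\\
\pt u-\cA u+\nabla M_\al q=J\,G(U),
\end{cases}
\leqno{(S_\al)}
$$
where
$$
G(U)=-u\cdot\nabla u-I(q)\cA u+K(q)\nabla q,\qquad I(q)=\frac q{1+q},\qquad K(q)=p-\frac{P'(1+q)}{1+q}.
$$
We speak of the \emph{truncated} system when $J$ is the Fourier projector $J_n$ onto $\{\frac1n\leq|\xi|\leq n\}$ and $U=J_nU$. Unless this is said, $J=\mathrm{Id}$.

The constants hidden in $\lesssim$ and $\simeq$ never depend on $\al$, $j$, $n$, $h$ or time. Set
$$
\omega_j=\min(4^j,1+\al^2),\qquad \theta_j=\min(1,4^j\al^{-2}).
$$
The symbol of $L_\al$ is $\ell=|\xi|^2/(1+\al^{-2}|\xi|^2)\simeq\min(|\xi|^2,\al^2)$. Thus, for $|\xi|\simeq2^j$,
\begin{equation}\label{symb}
0\leq\ell\leq|\xi|^2,\qquad |\xi|^2(p+\kappa\ell)\simeq(1+2^j)^2\omega_j .
\end{equation}
Indeed, both sides of the last relation are of size $4^j$ if $j\leq0$, and of size $4^j\omega_j$ if $j\geq0$. We also have
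\begin{equation}\label{phi}
\|\Phi_\al f_j\|\leq\|f_j\|,\qquad \|(1-\Phi_\al)f_j\|\lesssim\theta_j\|f_j\|.
\end{equation}

Throughout, $(s,r)$ is one of the two pairs
$$
\Big(\fd,1\Big)\quad\mbox{and}\quad\Big(\fd-1,r_d\Big),\qquad\mbox{where } r_2=\infty\mbox{ and } r_d=1\mbox{ for }d\geq3 .
$$
For both pairs, \eqref{product} gives the product laws
\begin{equation}\label{laws}
B^{\fd}\cdot B^s_r\subset B^s_r,\qquad B^{\fd}\cdot B^{s-1}_r\subset B^{s-1}_r,\qquad B^{\fd-1}\cdot B^s_r\subset B^{s-1}_r,
\end{equation}
and their versions in the spaces $\tL^k_T$. On $[0,T]$ we define
\begin{align*}
N^\al_j(U)&=\|u_j\|_{L^\infty_TL^2}+4^j\|u_j\|_{L^1_TL^2}+(1+2^j)\big(\|q_j\|_{L^\infty_TL^2}+\omega_j\|q_j\|_{L^1_TL^2}\big),\\
\|U\|_{E^s_\al(T)}&=\big\|2^{j(s-1)}N^\al_j(U)\big\|_{\ell^r},\\
\|U\|_{X^s(T)}&=\|q\|_{\tL^\infty_TB^s_r}+\|q\|_{\tL^2_TB^s_r}+\|u\|_{\tL^2_TB^s_r}+\|u\|_{\tL^1_TB^{s+1}_r}.
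\end{align*}
We abbreviate $E_\al=E^{d/2}_\al$, so that $\|U\|_{E_\al(0)}=\eta$. The norm of $E_\al(\infty)$ controls that of $(q,0,u)$ in $F^{d/2}_\al$, and the two are equivalent for each fixed $\al$. Since $2^j\leq(1+2^j)\sqrt{\omega_j}$, interpolation between $L^1_T$ and $L^\infty_T$ gives
\begin{equation}\label{XE}
\|U\|_{X^s(T)}\lesssim\|U\|_{E^s_\al(T)},\qquad \|\nabla q\|_{\tL^2_TB^{\fd}}\lesssim\|U\|_{E_\infty(T)}.
\end{equation}
If $T<\infty$ and $U\in E_\al(T)$, then $\|U\|_{X^s(T)}$ is finite for \emph{both} values of $s$, by H\"older's inequality in time.

\subsection{Advected linear estimates}

Let $\nu_0=\min(\mu,\nu)$, so that $-(\cA u_j|u_j)\geq\nu_0\|\nabla u_j\|^2$. If $\pt u-\cA u=g$, the energy inequality for $u_j$ yields
\begin{equation}\label{heat}
\|u_j\|_{L^\infty_TL^2}+2^j\|u_j\|_{L^2_TL^2}+4^j\|u_j\|_{L^1_TL^2}\lesssim\|u_j(0)\|+\|g_j\|_{L^1_TL^2}.
\end{equation}

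\begin{prop}\label{lin}
Let $\al\in]0,\infty]$, let $J$ be $\mathrm{Id}$ or $J_n$, and let $U=JU\in E_\al(T)$ solve
$$
\pt q+\div u=J(F-v\cdot\nabla q),\qquad \pt u-\cA u+\nabla M_\al q=JG,
$$
where $V=\|v\|_{\tL^2_TB^{\fd}}+\|v\|_{L^1_TB^{\fd+1}}\leq1$. Then
$$
\|U\|_{E^s_\al(T)}\lesssim\|U\|_{E^s_\al(0)}+\|F\|_{\tL^1_T(B^{s-1}_r\cap B^s_r)}+\|G\|_{\tL^1_TB^{s-1}_r}+V\|U\|_{X^s(T)}.
$$
\end{prop}

\noindent\textbf{Proof:} We drop the index $\al$ and assume that the right-hand side is finite. The blocks $U_j$ are then absolutely continuous in time with values in $L^2$. Put $w_j=u_j+\nu\nabla q_j$ and
$$
e_j^2=\|u_j\|^2+\|w_j\|^2+2(Mq_j|q_j),\qquad D_j^2=\nu_0\|\nabla u_j\|^2+\nu(M\nabla q_j|\nabla q_j).
$$
By \eqref{symb}, which implies $\ell^2\leq\ell|\xi|^2$,
\begin{equation}\label{equiv}
e_j\simeq\|u_j\|+(1+2^j)\|q_j\|,\qquad D_j^2\gtrsim\omega_je_j^2,\qquad \|Lq_j\|+\|\div u_j\|\lesssim D_j .
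\end{equation}
With $k_j=\ddj(F-v\cdot\nabla q)$ and $\cB=\cA-\nu\nabla\div=\mu(\Delta-\nabla\div)$, we have
$$
\pt w_j-\cB u_j+\nabla Mq_j=J(G_j+\nu\nabla k_j).
$$
The operator $\cB$ is symmetric, nonpositive and zero on gradients, so $(\cB u_j|w_j)\leq0$. Test the equations of $u_j$, $w_j$ and $q_j$ against $u_j$, $w_j$ and $2Mq_j$, and add. The projector $J$ disappears, the terms $(\nabla Mq_j|u_j)$ cancel, and
\begin{equation}\label{energy}
\frac12\frac d{dt}e_j^2+D_j^2\leq(G_j|u_j+w_j)+(k_j|z_j),
\end{equation}
where
$$
z_j=2pq_j+(2\kappa Lq_j-\nu\div u_j)-\nu^2\Delta q_j,\qquad \|z_j\|\lesssim(1+2^j)e_j .
$$
Write $k_j=F_j+\Gamma_j-v\cdot\nabla q_j$ with $\Gamma_j=[v\cdot\nabla,\ddj]q$. Using \eqref{equiv} for the first two parts of $z_j$ and an integration by parts for the third, we find
$$
|(v\cdot\nabla q_j|z_j)|\lesssim\|v\|_{L^\infty}\|\nabla q_j\|(e_j+D_j)+\|\nabla v\|_{L^\infty}\|\nabla q_j\|^2.
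$$
Young's inequality now turns \eqref{energy} into $\frac d{dt}e_j^2+D_j^2\lesssim e_jS_j$, with
$$
S_j=\|G_j\|+(1+2^j)(\|F_j\|+\|\Gamma_j\|)+\big(\|v\|_{L^\infty}+\|v\|_{L^\infty}^2+\|\nabla v\|_{L^\infty}\big)\|\nabla q_j\|.
$$
Divide by $(e_j^2+\ee)^{1/2}$, integrate and let $\ee\to0$. This gives
$$
\|e_j\|_{L^\infty_T}+\omega_j\|e_j\|_{L^1_T}\lesssim e_j(0)+\|S_j\|_{L^1_T}.
$$
The same bound holds for $4^j\|u_j\|_{L^1_TL^2}$. For $j\leq0$ this is because $\omega_j=4^j$. For $j>0$ it follows from \eqref{heat}, since $\|\nabla Mq_j\|\lesssim\omega_je_j$. Hence $N_j(U)\lesssim e_j(0)+\|S_j\|_{L^1_T}$.

We multiply by $2^{j(s-1)}$ and take the $\ell^r$ norm. Each term containing $v$ contributes at most a constant times $V\|U\|_{X^s(T)}$. For the last term of $S_j$ this is H\"older's inequality in time. For $2^j\|\Gamma_j\|$ it is \eqref{commut}. For $\|\Gamma_j\|\leq\|v\|_{L^\infty}\|\nabla q_j\|+\|\ddj(v\cdot\nabla q)\|$ we use in addition the second law of \eqref{laws}, with both factors in $\tL^2_T$. $\blacksquare$

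\subsection{The stability inequality}

\begin{prop}\label{stab}
There are $\ee_0>0$ and $C_0\geq1$ such that the following holds for all $\al\in]0,\infty]$ and $T<\infty$. If $U$ solves $(S_\al)$, $U_*$ solves $(S_\infty)$, and $\|U\|_{E_\al(T)},\|U_*\|_{E_\infty(T)}\leq\ee_0$, then
\begin{equation}\label{master}
\|U-U_*\|_{E^s_\al(T)}\leq C_0\Big(\|U-U_*\|_{E^s_\al(0)}+\sum_{j\in\Z}2^{j(s-1)}\theta_jN_j^\infty(U_*)\Big).
\end{equation}
When $U_*=0$, this also holds if $U$ solves the truncated system.
\end{prop}

\noindent\textbf{Proof:} Take $\ee_0$ so small that $|q|,|q_*|\leq\frac12$. The difference $\delta U=(\dq,\du)=U-U_*$ solves the system of Proposition \ref{lin} with $v=u$ and the forces $\delta F$ and $\delta G+R$, where
\begin{align}
\delta F&=-\dq\,\div u-\div(q_*\du),\qquad R=-\kappa\nabla\Delta(1-\Phi_\al)q_*,\nonumber\\
\delta G&=-u\cdot\nabla\du-\du\cdot\nabla u_*-I(q)\cA\du-(1+a)\dq\,\cA u_*+\nabla(b\,\dq),\label{dG}
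\end{align}
and
$$
a=\int_0^1\big(I'(q_*+\tau\dq)-1\big)\,d\tau,\qquad b=\int_0^1K(q_*+\tau\dq)\,d\tau .
$$
By \eqref{phi}, $\|R_j\|_{L^1_TL^2}\lesssim\theta_jN^\infty_j(U_*)$. The functions $I$, $I'-1$ and $K$ vanish at $0$. So \eqref{compo} shows that $I(q)$, $a$ and $b$ are $O(\ee_0)$ in $\tL^\infty_TB^{\fd}\cap\tL^2_TB^{\fd}$.

In each line of the table below, the first factor is $O(\ee_0)$ by this remark or by \eqref{XE}, the second is $O(\|\delta U\|_{X^s(T)})$, and \eqref{laws} places their product in the last space.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{r@{\;\in\;}l|r@{\;\in\;}l|l}
\multicolumn{2}{c|}{\mbox{first factor}}&\multicolumn{2}{c|}{\mbox{second factor}}&\mbox{product}\\ \hline
\div u&\tL^1_TB^{\fd}&\dq&\tL^\infty_TB^s_r&\tL^1_TB^s_r\\
q_*&\tL^\infty_TB^{\fd}&\div\du&\tL^1_TB^s_r&\tL^1_TB^s_r\\
q_*,\ \nabla q_*,\ b&\tL^2_TB^{\fd}&\du,\ \dq&\tL^2_TB^s_r&\tL^1_TB^s_r\\
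\nabla u,\ \nabla u_*&\tL^2_TB^{\fd-1}&\du,\ \dq&\tL^2_TB^s_r&\tL^1_TB^{s-1}_r\\
u&\tL^2_TB^{\fd}&\nabla\du&\tL^2_TB^{s-1}_r&\tL^1_TB^{s-1}_r\\
I(q)&\tL^\infty_TB^{\fd}&\cA\du&\tL^1_TB^{s-1}_r&\tL^1_TB^{s-1}_r\\
\cA u_*&\tL^1_TB^{\fd-1}&(1+a)\dq&\tL^\infty_TB^s_r&\tL^1_TB^{s-1}_r
\end{array}
$$
This covers $\delta F$ in $\tL^1_T(B^{s-1}_r\cap B^s_r)$ and $\delta G$ in $\tL^1_TB^{s-1}_r$. Only the entry $\nabla q_*$ uses the extra regularity of a Korteweg solution.

Let $A$ be the quantity in parentheses in \eqref{master}. Since $V\lesssim\ee_0$, Proposition \ref{lin} gives
$$
\|\delta U\|_{E^s_\al(T)}\leq C_1A+C_2\ee_0\|\delta U\|_{X^s(T)},
$$
where $C_1$ depends on $P$ only through $p$. The last norm is finite, so \eqref{XE} allows us to absorb it when $\ee_0$ is small. $\blacksquare$

\subsection{Existence and uniqueness}

\subsubsection{Uniform estimates}

Choose $\eta_0<\ee_0/C_0$. Let $U$ be a solution, truncated or not, with data of norm at most $\eta$, which belongs to $E_\al(T)$ for all $T<T^*$. By dominated convergence, $T\mapsto\|U\|_{E_\al(T)}$ is continuous. As long as this function is at most $\ee_0$, we have $|q|\leq\frac12$, and \eqref{master} with $U_*=0$ bounds it by $C_0\eta<\ee_0$. It therefore never reaches $\ee_0$, and
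\begin{equation}\label{unif}
\|U\|_{E_\al(T)}\leq C_0\eta\qquad\mbox{for all } T<T^*.
\end{equation}
In particular, \eqref{unif} holds for every solution in the class of Theorem \ref{thexist}.

\subsubsection{Existence}

The truncated system with data $J_n(q_0,u_0)$ is an ordinary differential equation in $J_nL^2$. Its vector field is Lipschitz on bounded subsets of $\{\|q\|_{L^\infty}\leq\frac34\}$. By \eqref{unif}, its solution $U^n$ stays bounded in $L^2$ with $|q^n|\leq\frac12$, and so is global.

Fix $T<\infty$. By \eqref{unif}, \eqref{XE} and the table, $\div(q^nu^n)$ and $\pt q^n$ are bounded in $L^2_TB^{\fd-1}$, while $G(U^n)$, $\cA u^n$ and $\pt u^n$ are bounded in $L^1_TB^{\fd-1}$. Recall that $B^{\fd-1}\subset L^2_{loc}$. Moreover, $q^n$ is bounded in $L^\infty_TH^1_{loc}$ and $u^n$ in $L^2_TH^1_{loc}$. The Aubin-Lions-Simon lemma and a diagonal extraction give, for every $T$,
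$$
q^n\to q\ \mbox{ in }\cC_TL^2_{loc},\qquad u^n\to u\ \mbox{ in }L^2_TL^2_{loc},\qquad \nabla U^n\rightharpoonup\nabla U\ \mbox{ in }L^2_TL^2_{loc}.
$$
Thus $q^nu^n$, $u^n\cdot\nabla u^n$ and $K(q^n)\nabla q^n$ converge to the expected limits as distributions. So does $I(q^n)\cA u^n$, because $(I(q^n)-I(q))\cA u^n\to0$ in $L^1_{loc}$ and $\psi I(q)\in L^2_TH^1$ for each test function $\psi\in\cC_c^\infty([0,T[\times\R^d)$. The projector disappears in the limit, since $(1-J_n)\psi\to0$ in $L^\infty_T\dot H^{1-\fd}$ and the nonlinear terms are bounded in $L^1_T\dot H^{\fd-1}$.

Hence $U$ solves $(S_\al)$ with data $(q_0,u_0)$. It satisfies \eqref{unif}, by weak lower semicontinuity on each block and Fatou's lemma. By the equations, each $U_j$ is continuous in time with values in $L^2$. By \eqref{unif}, the series $\sum_jU_j$ converges uniformly in time in $(B^{\fd-1}\cap B^{\fd})\times B^{\fd-1}$, so $U$ is continuous in that space.

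\subsubsection{Uniqueness}

Let $U$ and $U_*$ solve $(S_\al)$ with the same data. Both satisfy \eqref{unif}. If $\al=\infty$, then $\theta_j=0$ and \eqref{master} gives $U=U_*$. Let $\al<\infty$, take $(s,r)=(\fd-1,r_d)$, and for $t\leq1$ consider the finite quantities
$$
Y(t)=\|\du\|_{\tL^2_tB^s_r}+\|\du\|_{\tL^1_tB^{s+1}_r},\qquad Z(t)=\|\du\|_{L^1_tB^{\fd}}.
$$
We have $\pt\dq+u\cdot\nabla\dq=-\dq\,\div u-\div((1+q_*)\du)$. The $L^2$ estimate of each block, together with \eqref{product} and \eqref{commut}, gives
$$
\|\dq(t)\|_{B^s}\lesssim\int_0^t\|u\|_{B^{\fd+1}}\|\dq\|_{B^s}\,d\tau+Z(t).
$$
Thus $\|\dq(t)\|_{B^s}\lesssim Z(t)$ by Gronwall's lemma.

Next, apply \eqref{heat} to $\pt\du-\cA\du=\delta G-\nabla M_\al\dq$. By the table, the first three terms of \eqref{dG} contribute $O(\eta Y)$, which is absorbed once $\eta_0$ is small. By \eqref{laws} at fixed time and $\ell\leq\al^2$, the other terms are $O(\gamma\|\dq\|_{B^s})$ in $B^{s-1}_r$, where $\gamma=1+\al^2+\|u_*\|_{B^{\fd+1}}$ is locally integrable. Hence $Y(t)\lesssim\int_0^t\gamma Z$.

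For an integer $m\geq1$, separate the blocks $|j|\leq m$ from the others:
$$
Z(t)\leq(2m+1)Y(t)+2^{-m}\|\du\|_{L^1_t(B^{\fd-1}\cap B^{\fd+1})}\leq C'm\int_0^t\gamma Z\,d\tau+C'2^{-m}.
$$
Gronwall's lemma gives $Z(t)\leq C'2^{-m}\exp(C'm\int_0^t\gamma)$. Letting $m\to\infty$, we get $Z(t)=0$ whenever $C'\int_0^t\gamma<\log2$. So $U=U_*$ near $t=0$. The argument can be restarted at any time at which the solutions agree, and by continuity they agree on $\R_+$.

\subsection{Order parameter estimates}

We have $c_\al-1=\Phi_\al q_\al$ and $\rho_\al-c_\al=(1-\Phi_\al)q_\al$. Since $\theta_j\leq\al^{-2}\omega_j$, both bounds in \eqref{bounds} follow from \eqref{phi} and \eqref{unif}. The limit \eqref{limc} follows from $c_\al-\rho_\al=(c_\al-\rho)-(\rho_\al-\rho)$ and the first assertion of Theorem \ref{thcv}, whose proof does not use \eqref{limc}. $\blacksquare$

\section{Rate of convergence (Theorem \ref{thcv})}

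Let $U_\al$ and $U_\infty$ be the two solutions. With $T=\infty$, put
$$
x_j=2^{j(\fd-1)}N^\infty_j(U_\infty),\qquad y_j=2^{j(\fd-1)}\Big(N^\al_j(U_\al-U_\infty)+N^\al_j(c_\al-\rho,0)\Big).
$$
The norm to be estimated is at most $\sum_j2^{-jh}y_j$. The sequence $(x_j)$ does not depend on $\al$, and $\sum_jx_j\leq C_0\eta$. From
$$
c_\al-\rho=\Phi_\al(q_\al-q_\infty)-(1-\Phi_\al)q_\infty
$$
and \eqref{phi} we get $N_j^\al(c_\al-\rho,0)\lesssim N^\al_j(U_\al-U_\infty)+\theta_jN^\infty_j(U_\infty)$. Apply \eqref{master} with each of the two pairs $(s,r)$ and let $T\to\infty$. Since $\theta_j\leq\min(1,2^j/\al)$,
\begin{equation}\label{two}
\sum_jy_j\lesssim\sum_j\theta_jx_j\lesssim\eta,\qquad \big\|2^{-j}y_j\big\|_{\ell^{r_d}}\lesssim\sum_j2^{-j}\theta_jx_j\lesssim\frac\eta\al .
\end{equation}
By dominated convergence, $\sum_j\theta_jx_j\to0$ as $\al\to\infty$. This proves the first assertion. For the rate, write
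$$
\sum_j2^{-jh}y_j\leq\al^{-h}\sum_{2^j>\al}y_j+\sum_{2^j\leq\al}2^{j(1-h)}\,2^{-j}y_j .
$$
By \eqref{two}, the first term is $O(\eta\al^{-h})$. If $d\geq3$, so is the second, because $2^{j(1-h)}\leq\al^{1-h}$. If $d=2$, the second term is bounded by a constant times
$$
\frac\eta\al\sum_{2^j\leq\al}2^{j(1-h)}\lesssim\frac{\eta\,\al^{-h}}{1-h}.\qquad\blacksquare
$$

\section{Appendix}

\subsection{Besov spaces}

Let $\varphi\geq0$ be smooth, radial and supported in $\{\frac34\leq|\xi|\leq\frac83\}$, with $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\neq0$. Set $\ddj=\varphi(2^{-j}D)$. For distributions in the space $\mathcal S'_h$ of \cite[Chapter 2]{BCD}, which satisfy $f=\sum_jf_j$, let
$$
\|f\|_{B^\sigma_r}=\big\|2^{j\sigma}\|f_j\|\big\|_{\ell^r},\qquad \|f\|_{\tL^k_TB^\sigma_r}=\big\|2^{j\sigma}\|f_j\|_{L^k(0,T;L^2)}\big\|_{\ell^r}.
$$
We omit $T$ when it is infinite, and the norm of an intersection is the sum of the norms. By Minkowski's inequality, $\|f\|_{\tL^k_TB^\sigma_r}\leq\|f\|_{L^k_TB^\sigma_r}$ if $k\leq r$, and the reverse inequality holds if $k\geq r$. We have $B^{\fd}\subset L^\infty$ and $B^{\fd-1}\subset\dot H^{\fd-1}\subset L^d$. The proofs use the following four classical results. The first two also hold without the time variable.

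\medskip\noindent\textbf{Products} (\cite[Lemmas 2.6 and 2.7]{CMZ}). Let $\sigma,\tau\leq\fd$ and $\frac1k=\frac1{k_1}+\frac1{k_2}\leq1$. Assume either that $r=1$ and $\sigma+\tau>0$, or that $r=\infty$, $\tau<\fd$ and $\sigma+\tau\geq0$. Then
\begin{equation}\label{product}
\|fg\|_{\tL^k_TB_r^{\sigma+\tau-\fd}}\lesssim\|f\|_{\tL^{k_1}_TB^\sigma}\|g\|_{\tL^{k_2}_TB^\tau_r}.
\end{equation}

\noindent\textbf{Composition} (\cite[Lemma 2.9]{CMZ}). If $H$ is smooth on $[-\frac12,\frac12]$, $H(0)=0$, $|f|\leq\frac12$ and $1\leq k\leq\infty$, then
\begin{equation}\label{compo}
\|H(f)\|_{\tL^k_TB^{\fd}}\leq C_H\|f\|_{\tL^k_TB^{\fd}}.
\end{equation}

\noindent\textbf{Commutator} (\cite[Lemma 2.100 and Remark 2.102]{BCD}). If $|\sigma|<\fd$ and $1\leq r\leq\infty$, or if $(\sigma,r)=(\fd,1)$, then
\begin{equation}\label{commut}
\big\|2^{j\sigma}\|[v\cdot\nabla,\ddj]f\|\big\|_{\ell^r}\lesssim\|\nabla v\|_{B^{\fd}}\|f\|_{B^\sigma_r}.
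\end{equation}

\noindent\textbf{Aubin-Lions-Simon lemma} (\cite[Corollary 4]{Simon}). Let $\Omega$ be a ball and $T<\infty$. A sequence bounded in $L^2_TH^1(\Omega)$, with time derivatives bounded in $L^1_TL^2(\Omega)$, is relatively compact in $L^2_TL^2(\Omega)$. A sequence bounded in $L^\infty_TH^1(\Omega)$, with time derivatives bounded in $L^2_TL^2(\Omega)$, is relatively compact in $\cC_TL^2(\Omega)$.

\subsection{The constant in dimension two}\label{sharp}

This section is not used in the proofs above. It shows that the factor $(1-h)^{-1}$ in Theorem \ref{thcv} is necessary.

\begin{prop}
Let $d=2$ and $0<\al<\infty$. There are arbitrarily small data, a time $t>0$ and a number $\beta>0$ such that $\|(u_\al-u_\infty)(t)\|_{B^{-h}}\geq\beta/(1-h)$ for all $h\in]0,1[$.
\end{prop}

\noindent\textbf{Proof:} Let $\delta$ denote the difference between the values of a quantity for $\al$ and for $\infty$. Since $B^0\subset L^2$, the function
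$$
g=-\int_0^t\delta\big(u\cdot\nabla u+I(q)\cA u\big)\,d\tau
$$
belongs to $L^1(\R^2)$. By the velocity equation, $\du(t)-g$ is a sum of derivatives, of order at least one, of $L^2$ functions. Its blocks are therefore $o(2^j)$ as $j\to-\infty$. By Plancherel's formula, $2^{-j}\|\ddj\du(t)\|$ then tends to a positive multiple of $|\int g\,dx|$. Summing a geometric series, we see that it suffices to arrange $\int g\,dx\neq0$.

Take a real divergence-free field $w\neq0$ with $\widehat w\in\cC_c^\infty(\R^2\setminus\{0\})$. Its first component $w^1$ is not zero. Use the data $\ee(w^1,w)$, and let $(q^L,u^L)$ solve the linearized system with data $(w^1,w)$. Apply Proposition \ref{lin} to $U-\ee(q^L,u^L)$, with $v=u$, $F=-q\div u-\ee u\cdot\nabla q^L$ and $G=G(U)$. It shows that this difference is $O(\ee^2)$ in $E_\al(1)$, and likewise for $\al=\infty$. Hence, for $t\leq1$,
$$
\int g\,dx=\ee^2\int_0^t\delta Q\,d\tau+O(\ee^3),\qquad Q=\int\big(u^L\div u^L-q^L\cA u^L\big)\,dx .
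$$
At time $0$ we have $\delta Q=0$, $\delta\pt q^L=0$ and $\delta\pt u^L=R_0$, where $R_0=-\kappa\nabla\Delta(1-\Phi_\al)w^1$. Since $\div w=0$, and $\int w^1\cA R_0\,dx=0$ by antisymmetry,
$$
(\delta Q)'(0)=\int w\,\div R_0\,dx=-\kappa\int w\,\Delta^2(1-\Phi_\al)w^1\,dx .
$$
The first component of this vector is negative. It remains to choose $t$ small, and then $\ee$ small. $\blacksquare$

\end{document}
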